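\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\mug}{{\boldsymbol\mu}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
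\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\title[Bogomolov property without Sen's theorem]{Bogomolov property for $p$-adic Lie extensions without Sen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil height, Bogomolov property, $p$-adic Lie groups, local class field theory}
\subjclass[2020]{11G50; 11S15, 11F80}

\begin{document}

\begin{abstract}
A field of algebraic numbers has the \emph{Bogomolov property} (B) when $0$ is an isolated value of the Weil height on it. Conti and Terracini established (B) for $p$-adic Lie extensions of a number field under three hypotheses: inertia is open in a decomposition group above $p$, the Galois group has a suitable central element, and the local Galois group has a large normal closure. Their proof rests on Sen's theorem on ramification in $p$-adic Lie extensions. We give a short proof that uses neither Sen's theorem nor a Lie filtration. The local input is an inequality between the conductors of two layers of an abelian extension, which is read off from the reciprocity map. The proof does not need the normal closure hypothesis, allows $p=2$, and yields an explicit constant.
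\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $h$ be the absolute logarithmic Weil height. In the terminology of Bombieri and Zannier \cite{BZ}, a field $\LL\subseteq\Qbar$ has the \emph{Bogomolov property}, or property (B), if $h$ has a positive lower bound on the elements of infinite order of $\LL^\times$. The basic examples include the fields with bounded local degrees at some prime \cite{BZ}, the abelian extensions of a number field \cite{AD,AZ00}, and the torsion fields of elliptic curves over $\QQ$ \cite{Hab}. Amoroso and Terracini \cite{AT} began the study of (B) for fields cut out by Galois representations. Conti and Terracini \cite{CT} then found a criterion for $p$-adic representations of any dimension and origin. The purpose of this note is to give a short proof of their criterion.

Let $\KK$ be a number field, $\LL/\KK$ a Galois extension with group $\GG$, and $v$ a place of $\KK$ above $p$. Let $I_v\subseteq G_v\subseteq\GG$ be the inertia and decomposition groups of a place of $\LL$ above $v$. We consider two conditions from \cite{CT}.
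\begin{description}
\item[\textup{(LPTR)}] The extension is \emph{locally potentially totally ramified} at $v$, meaning that $I_v$ is open in $G_v$.
\item[\textup{(CE)}] The extension has the \emph{central element property}, meaning that there are an element $\tau$ of the center of $\GG$ and an integer $g>1$ such that $\tau(\zeta)=\zeta^g$ for all roots of unity $\zeta\in\LL$ of $p$-power order.
\end{description}

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $\GG$ is a $p$-adic Lie group. If $\LL/\KK$ satisfies \textup{(CE)}, and satisfies \textup{(LPTR)} at some place above $p$, then $\LL$ has property \textup{(B)}.
\end{introthm}

The main theorem of \cite{CT} (Theorem 1, or Theorem 2.9, there) is this statement for odd $p$ and with a third hypothesis. That hypothesis, called (NC), concerns a Lie filtration $(\GG_n)$ of $\GG$: for large $n$, the conjugates of $G_v\cap\GG_{n-1}$ must generate $\GG_{n-1}/\GG_n$.

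The proofs of such results go through a \emph{metric inequality}: one looks for an automorphism that moves a given number, but only by a small amount at many $p$-adic places. In \cite{CT}, the number is placed in the tower of fields fixed by the $\GG_n$, and the whole top layer of the local Galois group is shown to be deeply ramified. This takes Sen's comparison of the Lie and ramification filtrations \cite{Sen}, followed by a count of ramification jumps in order to return to the lower numbering. Hypothesis (NC) then ensures that the top layer moves a conjugate of the number. The generalization by Conti, Piras and Terracini \cite{CPT} and the survey \cite{Ter} follow the same route.

We work instead in the Galois closure of the number itself. There, every nontrivial automorphism moves a conjugate, so \emph{one} deeply ramified element is enough. It is found in two steps.
\begin{itemize}
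\item[(1)] Filter the local Galois group by the orders of its elements. If any two consecutive layers of the resulting tower form an abelian extension, local reciprocity shows that the normalized conductor of a layer, truncated at $1$, cannot decrease as one goes up (Lemma \ref{lem:layers}). The trivial bound for the bottom layer is therefore valid for the top one, and gives a deeply ramified element of order $p$ (Proposition \ref{prop:local}).
\item[(2)] After a fixed finite extension of the base field, the elements of order dividing $p^2$ are central in all the finite Galois groups that occur (Lemma \ref{lem:group}). This provides the abelian extensions needed in (1). It also makes the element found in (1) central, so that its metric inequality holds at all the conjugate places.
\end{itemize}
The product formula then concludes the proof. Besides the elementary properties of heights, we use only the textbook facts stated in Appendix \ref{app}.

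For a continuous representation $\rho$ of $G_\KK=\Gal(\Qbar/\KK)$, write $\KK(\rho)$ for the fixed field of $\ker\rho$. The following consequence of Theorem \ref{thm:intro} contains \cite[Corollary 3]{CT}, where the image of inertia is assumed to be open in $\GL_n(\ZZ_p)$.

\begin{introcor}[Corollary \ref{cor:rep}]
Let $\rho:G_\KK\to\GL_n(\ZZ_p)$ be continuous with open image. If $\KK(\rho)/\KK$ satisfies \textup{(LPTR)} at some place above $p$, then $\KK(\rho)$ has \textup{(B)}.
\end{introcor}

As an illustration, we remove the residual surjectivity assumption from the result on elliptic curves in \cite[Theorem 6]{CT}; see Corollary \ref{cor:ell}.

Several ideas in the proof come from earlier work. Transporting the $p$-th power map on units through the reciprocity map is the starting point of Sen's own argument \cite{Sen}; our point is that a single inequality of this kind can replace his theorem here. The invariant $\delta$ of Section \ref{sec:local} is the depth of ramification of Hyodo \cite{Hyo}, and Lemma \ref{lem:layers} is close to his inequality for the two layers of a cyclic extension of degree $p^2$. Lemma \ref{lem:group} is a variant, with a direct proof, of the known fact that a $p$-group of bounded rank has a $p$-central subgroup of bounded index (see \cite[\S4]{Sym}).

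On the global side, the use of a central element of the last ramification group goes back to \cite{AZ10,ADZ}, and the strengthening of a congruence by $p$-th powers is \cite[Lemma 2.1]{ADZ}. Our treatment of roots of unity (Lemma \ref{lem:theta}) is that of \cite{CT}, which builds on \cite{ADZ,Hab,AT}. Jha and Thangadurai \cite{JT} also exploit the fact that deep inertia elements of $p$-adic Lie extensions have few conjugates. They rely on Sen's theorem and on a recent spectral height inequality, and obtain height gaps over finitely ramified virtually nilpotent towers, among other fields.

Since our method produces only one deeply ramified element, it does not reprove Sen's theorem. We also do not address the partial result without (CE) in \cite[Theorem 2.6]{CT}, or the base fields of infinite degree allowed in \cite{CPT}.

\subsection*{Notation}
We fix a prime $p$, possibly equal to $2$. Subfields of $\Qbar$ are written $\EE,\FF,\KK,\LL$, and finite extensions of $\QQ_p$ are written $E,F$. The valuation $\ord$ of $\Qbar_p$ is normalized by $\ord(p)=1$, and so is the valuation $\ord_w$ at a place $w\mid p$ of a number field. We write $\mathcal O_F$ for the valuation ring of $F$ and $e_F$ for its absolute ramification index, so that $\ord(F^\times)=e_F^{-1}\ZZ$. The group of all roots of unity is $\mug$, and $\mug_{p^\infty}(\LL)$ is the group of those in $\LL$ of $p$-power order. For a group $Q$ and $j\ge0$, we define the \emph{set}
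\[ \Omega_j(Q)=\{\sigma\in Q \mid \sigma^{p^j}=1\}. \]

\setcounter{tocdepth}{1}
\tableofcontents

\section{A consequence of local reciprocity}\label{sec:local}

The facts (R1)--(R3) used in this section are stated in Appendix \ref{app:ram}. We first record that, by the binomial formula,
\begin{equation}\label{eq:power}
\ord(x^p-1)\ge t+\min\{t,1\}\qquad\text{if } t=\ord(x-1)>0.
\end{equation}

Let $E/F$ be a totally ramified Galois extension whose group $Q$ is a nontrivial finite $p$-group, and let $\pi$ be a uniformizer of $E$. For $\sigma\in Q$, put $i(\sigma)=\ord(\sigma(\pi)/\pi-1)$; this is positive by (R1). We have
\begin{equation}\label{eq:metric}
\ord\left(\frac{\sigma(x)}{x}-1\right)\ge i(\sigma)\qquad\text{for all } x\in E^\times.
\end{equation}
Indeed, write $x=\sum_{0\le j<|Q|}a_j\pi^j$ with $a_j\in F$. The nonzero terms have distinct valuations, so all have valuation at least $\ord(x)$, and $\sigma(x)-x=\sum_j a_j\pi^j\big((\sigma(\pi)/\pi)^j-1\big)$. By \eqref{eq:metric}, $i(\sigma)$ does not depend on $\pi$. Moreover $i(\sigma^k)\ge i(\sigma)$ for $k\ge1$, because $\sigma^k(\pi)/\pi$ is a product of conjugates of $\sigma(\pi)/\pi$.

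We set
\[ m(E/F)=\max_{\sigma\ne1}i(\sigma),\qquad \delta(E/F)=\sum_{\sigma\ne1}i(\sigma),\qquad c(E/F)=m(E/F)+\delta(E/F). \]
By (R2), the different of $E/F$ has valuation $\delta(E/F)+e_F^{-1}-e_E^{-1}$. Since differents multiply in towers,
\begin{equation}\label{eq:additive}
\delta(E/F)=\delta(E/E')+\delta(E'/F)
\end{equation}
whenever $F\subsetneq E'\subsetneq E$ and $E'/F$ is Galois.

The number $c(E/F)$ is a normalized conductor. An element $\sigma$ lies in the lower ramification group $Q[j]$ exactly when $j\le e_E\,i(\sigma)$. Hence the last nontrivial one has index $l=e_E\,m(E/F)$, and
\[ \frac{|Q[1]|+\dots+|Q[l]|}{|Q|}=\frac{l+e_E\,\delta(E/F)}{|Q|}=e_F\,c(E/F). \]
If $E/F$ is \emph{abelian}, with reciprocity map $x\mapsto(x,E/F)$, then (R3) therefore reads
\begin{equation}\label{eq:conductor}
c(E/F)=\max\{\ord(x-1)\mid x\in\mathcal O_F^\times,\ (x,E/F)\ne1\}.
\end{equation}

\begin{lemma}\label{lem:layers}
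Suppose that $E/F$ is abelian, and let $E'$ be the fixed field of $\Omega_1(Q)$. If $E'\ne F$, then
\[ c(E/E')\ge\min\{c(E'/F),1\}. \]
\end{lemma}

\begin{proof}
Put $t=c(E'/F)$. By \eqref{eq:conductor}, there is $x\in\mathcal O_F^\times$ with $\ord(x-1)=t$ and $(x,E'/F)\ne1$. Then $(x,E/F)\notin\Omega_1(Q)$, that is, $(x^p,E/F)\ne1$. By \eqref{eq:conductor} and \eqref{eq:power},
\[ c(E/F)\ge\ord(x^p-1)\ge t+\min\{t,1\}. \]
On the other hand, since $i(\sigma^k)\ge i(\sigma)$, the maximum $m(E/F)$ is attained at an element of order $p$. Thus $m(E/F)=m(E/E')$, and \eqref{eq:additive} gives
\[ c(E/F)=c(E/E')+\delta(E'/F)\le c(E/E')+t. \]
Comparing the two inequalities proves the lemma.
\end{proof}

The next condition is what we need in order to iterate the lemma.

\begin{definition}
A finite $p$-group $Q$ has \emph{property $(\Omega)$} if the sets $\Omega_j(Q)$ are subgroups (necessarily normal) and $\Omega_{j+2}(Q)/\Omega_j(Q)$ is abelian for every $j\ge0$.
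\end{definition}

\noindent This property passes to every subgroup $Q'\subseteq Q$, since $\Omega_j(Q')=Q'\cap\Omega_j(Q)$.

\begin{proposition}\label{prop:local}
Let $E/F$ be a totally ramified Galois extension whose group $Q$ is a nontrivial finite $p$-group with property $(\Omega)$. Then there is $\sigma\in Q$ of order $p$ such that
\[ \ord\left(\frac{\sigma(x)}{x}-1\right)\ge\frac{1}{e_F\,|\Omega_1(Q)|}\qquad\text{for all } x\in E^\times. \]
\end{proposition}

\begin{proof}
Let $p^r$ be the exponent of $Q$ and $E_j$ the fixed field of $\Omega_j(Q)$, so that
\[ E=E_0\supsetneq E_1\supsetneq\dots\supsetneq E_r=F. \]
Put $c_j=c(E_j/E_{j+1})$. The bottom layer $E_{r-1}/F$ is abelian, so $c_{r-1}$ is a positive element of $\ord(F^\times)$ by \eqref{eq:conductor}. Hence $c_{r-1}\ge1/e_F$.

For $0\le j\le r-2$, the extension $E_j/E_{j+2}$ has the abelian Galois group $\Omega_{j+2}(Q)/\Omega_j(Q)$, in which the elements killed by $p$ form the subgroup $\Omega_{j+1}(Q)/\Omega_j(Q)$. Lemma \ref{lem:layers} gives $c_j\ge\min\{c_{j+1},1\}$. By descending induction, $c_0\ge1/e_F$.

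By definition, $c_0\le|\Omega_1(Q)|\cdot m(E/E_1)$. Now take $\sigma\ne1$ in $\Omega_1(Q)$ with $i(\sigma)=m(E/E_1)$, and apply \eqref{eq:metric}.
\end{proof}

\section{Property (B) for $p$-adic Lie extensions}\label{sec:global}

For a place $w$ of a number field $\EE$, let $|\cdot|_w$ extend the usual absolute value of $\QQ_w$, and put $n_w=[\EE_w:\QQ_w]/[\EE:\QQ]$. The height of $x\in\EE^\times$ is
\begin{equation}\label{eq:height}
h(x)=\sum_w n_w\log\max\{1,|x|_w\}=\frac12\sum_w n_w\,\big|\log|x|_w\big|,
\end{equation}
where the second equality is the product formula. The height is Galois invariant, vanishes exactly on $\mug$, and satisfies $h(xy)\le h(x)+h(y)$, $h(x^k)=|k|\,h(x)$ and $h(x-1)\le h(x)+\log2$.

We need three lemmas. The first one supplies property $(\Omega)$.

\begin{lemma}\label{lem:group}
Let $\GG$ be a compact $p$-adic Lie group. There are an integer $d\ge0$ and an open normal pro-$p$ subgroup $\HH_0$ such that, for all open normal subgroups $\UU\subseteq\HH$ of $\GG$ contained in $\HH_0$, the group $H=\HH/\UU$ satisfies:
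\begin{itemize}
\item[a)] $\Omega_2(H)$ lies in the center of $H$;
\item[b)] $|\Omega_1(H)|\le p^d$, and $H$ has property $(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (L1) of Appendix \ref{app:lie}, there are an integer $d$ and an open normal pro-$p$ subgroup $\PP\subseteq\GG$ whose closed subgroups can all be topologically generated by $d$ elements. Let $\HH_0$ be the intersection of the open subgroups of $\PP$ of index at most $(p^{2d+1})!$. It is normal in $\GG$, and open by (L2). By construction, $\HH_0$ acts trivially whenever $\PP$ acts continuously on a set with at most $p^{2d+1}$ elements.

a) Let $\sigma\in\Omega_2(H)$, and let $R\subseteq H$ be the subgroup generated by the conjugates of $\sigma$ in the finite $p$-group $P=\PP/\UU$. It suffices to show that $|R|\le p^{2d}$, since then $H$ acts trivially on $R$ by conjugation. Suppose not. A chief series of $P$ through $R$ has factors of order $p$, so it contains a subgroup $R'\subseteq R$, normal in $P$, with $|R/R'|=p^{2d+1}$. Then $H$ acts trivially on $R/R'$, and so $R/R'$ is abelian. It is killed by $p^2$, being generated by conjugates of $\sigma$, and it can be generated by $d$ elements. Hence $|R/R'|\le p^{2d}$, a contradiction.

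b) By a), $\Omega_1(H)$ is an abelian group killed by $p$, so its order is at most $p^d$. We prove $(\Omega)$ by induction on $j$, starting from $\Omega_0(H)=\{1\}$. If $\Omega_j(H)$ is a subgroup, then it is characteristic in $H$, hence equal to $\UU'/\UU$ with $\UU'$ open and normal in $\GG$. Apply a) to $\HH/\UU'=H/\Omega_j(H)$. The elements of this group killed by $p$, and those killed by $p^2$, form central subgroups. Their preimages in $H$ are $\Omega_{j+1}(H)$ and $\Omega_{j+2}(H)$. So these are subgroups, and $\Omega_{j+2}(H)/\Omega_j(H)$ is abelian.
\end{proof}

The second lemma is the usual passage from metric inequalities to heights.

\begin{lemma}\label{lem:height}
Let $D\ge1$ and $0<\epsilon\le1$, and put $\lambda=\lceil4D/\epsilon\rceil$. Let $S$ be a set of $p$-adic places of a number field $\EE$ with $\sum_{w\in S}n_w\ge1/D$. Suppose that $\gamma\in\EE^\times\setminus\mug$ satisfies, at each $w\in S$,
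\[ \ord_w(\gamma-1)\ge\epsilon\qquad\text{or}\qquad|\ord_w(\gamma)|\ge\epsilon. \]
Then $h(\gamma)\ge(\log2)/(2p^\lambda)$.
\end{lemma}

\begin{proof}
Put $q=p^\lambda$ and $\xi=\gamma^q(\gamma^q-1)\ne0$. At each $w\in S$ we have $|\ord_w(\xi)|\ge\lambda\epsilon\ge4D$. In the first case this follows from $\lambda$ applications of \eqref{eq:power}. In the second, $\ord_w(\xi)$ equals $q\ord_w(\gamma)$ or $2q\ord_w(\gamma)$, and $q\ge\lambda$. Now \eqref{eq:height} gives
\[ 2\log2\le2\log p\le h(\xi)\le2q\,h(\gamma)+\log2. \qedhere \]
\end{proof}

The third lemma, whose argument is taken from the proof of \cite[Theorem 2.9]{CT}, will keep $\gamma$ out of $\mug$.

\begin{lemma}\label{lem:theta}
Let $\tau$ and $g$ be as in \textup{(CE)}, and put $\theta(x)=\tau(x)/x^g$. Then $\theta$ is an endomorphism of $\LL^\times$ that commutes with $\Gal(\LL/\KK)$. If $\theta(x)\in\mug$, then $x\in\mug$ and the order of $\theta(x)$ is prime to $p$.
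\end{lemma}

\begin{proof}
The first assertion holds because $\tau$ is central. If $\theta(x)\in\mug$, then $h(x)=h(\tau(x))=g\,h(x)$, so $h(x)=0$ and $x\in\mug$. As $\theta$ kills $\mug_{p^\infty}(\LL)$, the order of $\theta(x)$ is prime to $p$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\LL$ be a Galois extension of a number field $\KK$ whose group $\GG$ is a $p$-adic Lie group. Suppose that \textup{(CE)} holds, and that \textup{(LPTR)} holds at a place $v$ above $p$. Then $\LL$ has property \textup{(B)}.
\end{theorem}

\begin{proof}
Fix an embedding $\LL\hookrightarrow\Qbar_p$ inducing the place that defines $G_v$ and $I_v$. Let $d$ and $\HH_0$ be given by Lemma \ref{lem:group}. By (LPTR), there is an open normal subgroup $\HH\subseteq\HH_0$ of $\GG$ with $\HH\cap G_v\subseteq I_v$. Put
\[ \FF=\LL^{\HH},\qquad D=[\FF:\QQ],\qquad \epsilon=\frac1{Dp^d}. \]

Let $\alpha\in\LL^\times\setminus\mug$ and $\beta=\theta(\alpha)$. Then $h(\beta)\le(g+1)h(\alpha)$, and $\beta\notin\mug$ by Lemma \ref{lem:theta}. Let $\EE$ be the field generated over $\FF$ by the $\GG$-conjugates of $\beta$. It is finite and Galois over $\KK$, so Lemma \ref{lem:group} applies to $H=\Gal(\EE/\FF)$. Let $E,F$ be the closures of $\EE,\FF$ in $\Qbar_p$, and let $Q=\Gal(E/F)\subseteq H$. We have $e_F\le D$, and $E/F$ is totally ramified by the choice of $\HH$.

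Let $S$ be the set of places of $\EE$ above the chosen place of $\FF$. The corresponding valuations are the $\ord\circ\nu$ with $\nu\in H$, and $\sum_{w\in S}n_w=[F:\QQ_p]/D\ge1/D$. We shall find $\gamma$ that satisfies the hypotheses of Lemma \ref{lem:height} and has $h(\gamma)\le p^Dh(\beta)$.

\smallskip
\emph{Case 1: $Q=\{1\}$.} Then $\EE_w\cong F$ for every $w\in S$. Take $\gamma=\beta^k\notin\mug$, where $k<p^D$ is the order of the multiplicative group of the residue field of $F$. If $\beta$ is a unit at $w\in S$, then $\ord_w(\gamma-1)\ge1/e_F\ge\epsilon$. Otherwise $|\ord_w(\gamma)|\ge1/e_F\ge\epsilon$.

\smallskip
\emph{Case 2: $Q\ne\{1\}$.} By Lemma \ref{lem:group} b) and Proposition \ref{prop:local}, there is $\sigma\in Q$ of order $p$ with $\ord(\sigma(x)/x-1)\ge\epsilon$ for all $x\in\EE^\times$. By Lemma \ref{lem:group} a), $\sigma$ commutes with every $\nu\in H$. Applying the inequality to the elements $\nu(x)$, we get
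\begin{equation}\label{eq:global}
\ord_w\left(\frac{\sigma(x)}{x}-1\right)\ge\epsilon\qquad\text{for all } x\in\EE^\times \text{ and } w\in S.
\end{equation}
By the definition of $\EE$, $\sigma$ moves some $\GG$-conjugate of $\beta$. Replacing $\alpha$ by the corresponding conjugate changes neither $h(\alpha)$ nor $\EE$, so we may assume that
\[ \gamma=\sigma(\beta)/\beta\ne1. \]
Then $h(\gamma)\le2h(\beta)\le p^Dh(\beta)$, and $\ord_w(\gamma-1)\ge\epsilon$ for all $w\in S$ by \eqref{eq:global}. It remains to see that $\gamma\notin\mug$. Extending $\sigma$ to $\LL$, we have $\gamma=\theta(\sigma(\alpha)/\alpha)$. If $\gamma$ were a root of unity, its order would be prime to $p$ by Lemma \ref{lem:theta}. But a nontrivial root of unity of order prime to $p$ is not congruent to $1$ at any $p$-adic place.

\smallskip
In both cases Lemma \ref{lem:height} applies, with $\lambda=4D^2p^d$, and we conclude that
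\[ h(\alpha)\ge\frac{h(\gamma)}{(g+1)\,p^D}\ge\frac{\log2}{2(g+1)\,p^{D+4D^2p^d}}. \]
The right-hand side does not depend on $\alpha$.
\end{proof}

\section{Consequences for Galois representations}\label{sec:rep}

Let $\rho:G_\KK\to\GL_n(\ZZ_p)$ be continuous, and put $\LL=\KK(\rho)$. We identify $\GG=\Gal(\LL/\KK)$ with the image of $\rho$, which is a closed subgroup of $\GL_n(\ZZ_p)$ and hence a $p$-adic Lie group. In this section we use the standard correspondence between $p$-adic Lie groups and Lie algebras \cite[Chapter 9]{DDMS}.

\begin{corollary}\label{cor:rep}
If $\GG$ is open in $\GL_n(\ZZ_p)$ and $I_v$ is open in $G_v$ for some $v\mid p$, then $\KK(\rho)$ has \textup{(B)}. This applies in particular if $I_v$ is open in $\GL_n(\ZZ_p)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, we only have to check (CE). If $\mug_{p^\infty}(\LL)$ is finite, take $\tau=1$ and $g=1+|\mug_{p^\infty}(\LL)|$. Otherwise the cyclotomic character defines a continuous homomorphism $\GG\to\ZZ_p^\times$ with open image. Its differential $\mathfrak{gl}_n(\QQ_p)\to\QQ_p$ is nonzero and kills the derived algebra $\mathfrak{sl}_n(\QQ_p)$, so it is nonzero on the scalars. The scalar matrices of $\GG$ therefore map onto an open subgroup of $\ZZ_p^\times$, and such a subgroup contains an integer $g>1$.
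\end{proof}

\begin{corollary}\label{cor:ell}
Let $A$ be a non-CM elliptic curve over $\KK$, with rational $p$-adic Tate module $V$. If a decomposition group at some $v\mid p$ acts absolutely irreducibly on $V$, then $\KK(A[p^\infty])$ has \textup{(B)}.
\end{corollary}

\begin{proof}
The image of $G_\KK$ in $\GL_2(\ZZ_p)$ is open by \cite[Ch.~IV, \S2.2]{SerAb}. By Corollary \ref{cor:rep}, it is enough to show that the Lie algebras $\mathfrak i\subseteq\mathfrak g\subseteq\End(V)$ of $I_v$ and $G_v$ are equal. In characteristic $0$, tensor products of finite-dimensional semisimple representations are semisimple (Chevalley's theorem). So $\End(V)$ is a semisimple $G_v$-module, and its invariants are the scalars. The $G_v$-invariant linear forms on $\mathfrak g$ thus form a space of dimension at most $1$. The trace is such a form, and it is nonzero on $\mathfrak i$ because $\det V$ is the cyclotomic character. Since $G_v/I_v$ is abelian, any linear form on $\mathfrak g$ that vanishes on $\mathfrak i$ is invariant. It is then a multiple of the trace, and hence zero.
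\end{proof}

\appendix

\section{Ramification groups and $p$-adic Lie groups}\label{app}

We state here the standard results quoted in the proof of Theorem \ref{thm:main}.

\subsection{Ramification groups and the reciprocity map}\label{app:ram}
Let $E/F$ be a totally ramified Galois extension of finite extensions of $\QQ_p$, whose group $Q$ is a nontrivial $p$-group. Let $\pi$ be a uniformizer of $E$. For $j\ge0$, the lower ramification group $Q[j]$ consists of the $\sigma\in Q$ with $\sigma(\pi)/\pi\equiv1\pmod{\pi^j}$.
\begin{itemize}
\item[(R1)] One has $Q[1]=Q$ \cite[Ch.~IV, \S2]{SerLF}.
\item[(R2)] The different $\mathfrak D_{E/F}$ is generated by $\prod_{\sigma\ne1}(\sigma(\pi)-\pi)$ \cite[Ch.~IV, \S1]{SerLF}. For any intermediate field $E'$, one has $\mathfrak D_{E/F}=\mathfrak D_{E/E'}\mathfrak D_{E'/F}$ \cite[Ch.~III, \S4]{SerLF}.
\item[(R3)] Suppose that $Q$ is abelian. The reciprocity map $F^\times\to Q$, $x\mapsto(x,E/F)$, is a homomorphism, and $(x,E/F)$ restricts to $(x,E'/F)$ on any intermediate field $E'$ \cite[Ch.~XIII, \S4]{SerLF}. Let $l$ be the largest integer with $Q[l]\ne\{1\}$, and let $\mathfrak m_F$ be the maximal ideal of $\mathcal O_F$. Then
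\[ \varphi_{E/F}(l)=\frac{|Q[1]|+\dots+|Q[l]|}{|Q|} \]
is the largest integer $u$ such that the reciprocity map is nontrivial on $1+\mathfrak m_F^u$ \cite[Ch.~XV, \S2]{SerLF}.
\end{itemize}

\subsection{Finiteness properties of $p$-adic Lie groups}\label{app:lie}
We use two facts from \cite{DDMS}.
\begin{itemize}
\item[(L1)] A compact $p$-adic Lie group has an open normal pro-$p$ subgroup $\PP$ of finite rank. This means that, for some integer $d$, every closed subgroup of $\PP$ can be topologically generated by $d$ elements \cite[Corollary 8.34 and \S3.2]{DDMS}.
\item[(L2)] A topologically finitely generated profinite group has only finitely many open subgroups of any given index \cite[Proposition 1.6]{DDMS}.
\end{itemize}

\end{document}
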